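\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\renewcommand{\H}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Cone}{\mathcal C}
\newcommand{\co}{\mathsf c}
\newcommand{\si}{\mathsf s}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

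\title[The isoperimetric triple partition on the Simons cone]{The isoperimetric triple partition on the Simons cone in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every sufficiently large even dimension, the symmetric $3$-partition obtained by attaching two caps of constant mean curvature to the Simons cone is isoperimetric. Up to dilations, it is the only isoperimetric $3$-partition with one finite region which approaches the cone faster than the Hardt--Simon leaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A partition of $\RR^n$ into finitely many regions is \emph{isoperimetric} if the area of its interfaces cannot be lowered by a compactly supported change which preserves the volumes \cite{ABV,NPT1}. We consider partitions $\vec E=(E_1,E_2,E_3)$ in which $E_1$ has finite volume and the other two regions have infinite volume. The standard example is the \emph{lens partition}, formed by two spherical caps attached to a hyperplane.

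Bronsard and Novack \cite{BN} proved that for $n\le 7$ there is no other example. Non-standard examples were then found by Novaga, Paolini and Tortorelli \cite{NPT2} for $n=8$, and by Bronsard, Neumayer, Novack and Skorobogatova \cite{BNNS} for $8\le n\le 2700$. More recently Neumayer, Novack and Skorobogatova \cite{NNS} constructed, for every $k\ge3$, infinitely many isoperimetric partitions of $\RR^{2k+2}$ asymptotic to the Simons cone
\[
 \Cone=\{(x,y)\in\RR^{k+1}\times\RR^{k+1}\colon |x|=|y|\}.
\]
One of these approaches $\Cone$ faster than the leaves of the Hardt--Simon foliation \cite{HS}.

All these partitions come from compactness arguments, which do not reveal their shape. There is a natural candidate: the $O(k+1)\times O(k+1)$-invariant partition $\vec K$ whose finite region is bounded by two caps of constant mean curvature, meeting $\Cone$ at $120$ degrees. We call it the \emph{rounded barrel}. In \cite{NPT2} it is computed numerically for $k=3$ and conjectured to be isoperimetric, and it is observed that the known proofs of the minimality of $\Cone$ do not extend to it. Whether a minimizer inherits the symmetries of its cone is also asked in \cite{BNNS}.

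In this paper we prove the conjecture when $n=2k+2$ is large. We show that every partition $\vec E$ which coincides with the two sides of $\Cone$ outside a ball $B_r$ satisfies the sharp inequality
\begin{equation}\label{eq:intro}
 \Per(\vec E,B_{2r})-\H^{n-1}(\Cone\cap B_{2r})\ \ge\ \Delta_{\vec K}\,|E_1|^{\frac{n-1}{n}},
\end{equation}
and that for $|E_1|>0$ equality holds exactly for the dilations of $\vec K$ (Theorem~\ref{th:main}). Hence $\vec K$ is isoperimetric. We also show that every isoperimetric partition which approaches $\Cone$ faster than the Hardt--Simon leaves is a dilation of $\vec K$, and is therefore symmetric, with a convex finite region (Theorem~\ref{th:unique}). This identifies the fast decaying partition of \cite{NNS}. The other examples in that paper show that the decay assumption is needed for uniqueness. As far as we know, $\vec K$ is the first explicit isoperimetric partition with a finite region which is not bounded by pieces of spheres and hyperplanes.

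We do not compute the dimension from which the proof works. In particular the case $n=8$, for which the conjecture was stated, remains open.

Let us describe the argument. We cut a competitor along the quadrants orthogonal to the orbits $\SS^k\times\SS^k$. Even a sharp inequality on each slice does not give \eqref{eq:intro}, because the right-hand side is concave in the volume, and so favours an uneven distribution among the slices. We recover this loss from the part of the normal which is tangent to the orbits, by transporting a ball of $\RR^n$ onto $\SS^k\times\SS^k$. This reduces \eqref{eq:intro} to a family of planar inequalities with three parameters. When the parameters are not small, a second transport proves these inequalities with some room. When they are small there is no room, and we prove instead a stability estimate, with a calibration built from the dilations of $\vec K$.

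Several of the tools are borrowed. The transport proof of the isoperimetric inequality goes back to Gromov \cite{MS}; for homogeneous weights see \cite{CRS}. The idea of covering a ball with the normal spaces of a submanifold is taken from Brendle \cite{Br} and Brendle--Eichmair \cite{BE}. Our calibrations of $\Cone$ are in the spirit of Lawlor \cite{La}, and we combine them as in Lawlor--Morgan \cite{LM}. Dolbeault, Esteban and Loss \cite{DEL} proved symmetry in the Caffarelli--Kohn--Nirenberg inequalities from a sharp inequality on slices together with an inequality on the sphere.

Section~\ref{sec:not} fixes the notation. In Section~\ref{sec:barrel} we construct $\vec K$, and in Section~\ref{sec:red} we reduce the problem to the plane. The planar inequalities are proved in Sections~\ref{sec:far} and~\ref{sec:near}, and the main results in Section~\ref{sec:main}. The standard facts we use are stated in Appendix~\ref{sec:app}.

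\section{Notation and preliminary definitions}\label{sec:not}

We refer to \cite{Ma} for sets of finite perimeter, and identify sets which differ by a negligible set. We write $\partial^*E$ for the reduced boundary, $\nu$ for the outer normal, and $\Per(\vec E,B)=\frac12\sum_i\Per(E_i,B)$. Throughout,
\[
 m=2k,\qquad n=2k+2,\qquad \rho=\frac{\sqrt3}{2},\qquad \rho_*=\rho\sqrt{1-\frac1n}.
\]
\emph{We always assume that $k$ is sufficiently large.} The letter $C$ and the symbol $O(\cdot)$ refer to constants independent of $k$, while $o(1)$ and $\sim$ refer to $k\to\infty$.

\begin{definition}[defect]
Let $\vec S=(\emptyset,S_2,S_3)$, with $S_2=\{|x|<|y|\}$ and $S_3=\{|x|>|y|\}$. A Caccioppoli $3$-partition $\vec E$ is \emph{admissible} if it coincides with $\vec S$ outside a bounded set. In this case
\[
 \D(\vec E)=\Per(\vec E,B_r)-\H^{n-1}(\Cone\cap B_r)
\]
is independent of $r$ for $r$ large. If $|E_1|>0$, the \emph{defect} of $\vec E$, as in \cite{NPT2}, is the scale invariant ratio $\Delta_{\vec E}=\D(\vec E)/|E_1|^{\frac{n-1}n}$.
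\end{definition}

Let $Q=(0,\infty)^2$ and $\Gamma=\SS^k\times\SS^k\subset\RR^n$. Outside two subspaces of codimension $k+1$ we write $(x,y)=(z_1\omega_1,z_2\omega_2)$, with $z\in Q$ and $\omega\in\Gamma$. The \emph{slice} of $E\subset\RR^n$ is $E_\omega=\{z\in Q\colon (z_1\omega_1,z_2\omega_2)\in E\}$.

Put $\bar e=(1,1)/\sqrt2$ and $\check e=(-1,1)/\sqrt2$, and for $z\in\RR^2$ let $\bar z=z\cdot\bar e$ and $\check z=z\cdot\check e$. On $Q$ we use polar coordinates $\bar z=r\cos\varphi$, $\check z=r\sin\varphi$, with $|\varphi|<\pi/4$ and frame $e_r,e_\varphi$. Thus $\Cone$ corresponds to the diagonal $\{\varphi=0\}$. We set
\[
 \co=\cos2\varphi,\qquad \si=\sin2\varphi,\qquad \sigma=\sqrt{2z_1z_2}=r\sqrt\co,\qquad d\mu=\sigma^m dz,\qquad d\mu_1=\sigma^m d\H^1 .
\]
The Lebesgue measure of $\RR^n$ is $c_k\,d\mu\,d\omega$, where $d\omega$ is the uniform probability on $\Gamma$ and $c_k=2^{-k}\H^m(\Gamma)$.

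A vector field $X$ on $Q$ is identified with the field $(X_1\omega_1,X_2\omega_2)$ on $\RR^n$. Accordingly,
\[
 \dv X=\partial_1X_1+\partial_2X_2+k\Big(\frac{X_1}{z_1}+\frac{X_2}{z_2}\Big).
\]
If $X=X_re_r+X_\varphi e_\varphi$ depends only on $\varphi$, then
\begin{equation}\label{eq:div}
 r\dv X=(m+1)X_r+X_\varphi'-m\frac\si\co X_\varphi .
\end{equation}
A \emph{planar set} is a bounded set $F\subset Q$, of locally finite perimeter in $Q$, with $\mu_1(\partial^*F)<\infty$. Boundaries are taken relative to $Q$. Since the weight vanishes on $\partial Q$, bounded fields give no contribution from $\partial Q$ in the divergence theorem.

For $j>1$ consider the field
\begin{equation}\label{eq:xi}
 \xi=\co^{j-1}(\gamma\si\, e_r+\co\, e_\varphi),\qquad \gamma=\frac{m+2j}{m+1}.
\end{equation}
It equals $e_\varphi$ on $\Cone$, and $\dv\xi=0$ by \eqref{eq:div}. Moreover
\[
 |\xi|^2=(1-\si^2)^{j-1}\big(1+(\gamma^2-1)\si^2\big)\le e^{(\gamma^2-j)\si^2}.
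\]
We denote this field by $\xi^\flat$ when $j=2$, and by $\xi^\sharp$ when $j=10^{-4}m^2$. In both cases $\gamma^2<j$, so that $|\xi|<1$ outside $\Cone$. A \emph{mixed calibration} is a field on $\RR^n$ which equals $\xi^\sharp$ for $\omega$ in a Borel subset of $\Gamma$, and $\xi^\flat$ for the other $\omega$.

\begin{lemma}\label{lm:calib}
If $\vec E$ is admissible and $\xi$ is a mixed calibration, then
\[
 \D(\vec E)\ge\int_{\partial^*E_1}\Big(1-\frac12|\xi\cdot\nu|\Big)d\H^{n-1}+\int_{\partial^*E_2\cap\partial^*E_3}(1-|\xi|)\,d\H^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $U$ be $E_3$ or $E_1\cup E_3$, and let $r$ be large. If $\chi$ is smooth on $\Gamma$, the field $\chi(\omega)\xi^\flat$ is divergence free. Its fluxes through $\partial^*U\cap B_r$ and $\partial S_3\cap B_r$ are therefore equal. Both fluxes are integrals of $\chi$ against finite measures on $\Gamma$, so they agree for all bounded Borel $\chi$. The same holds for $\xi^\sharp$. Hence $\int_{\partial^*U\cap B_r}\xi\cdot\nu=\H^{n-1}(\Cone\cap B_r)$. The average over the two choices of $U$ gives
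\[
 \H^{n-1}(\Cone\cap B_r)\le\frac12\int_{\partial^*E_1}|\xi\cdot\nu|+\int_{\partial^*E_2\cap\partial^*E_3\cap B_r}|\xi|. \qedhere
\]
\end{proof}

\begin{definition}[planar energies]
A \emph{parameter} is a point $\zeta=(\beta^2,D)$, with $0\le\beta\le\rho_*$ and $D\in\RR^2$. We associate with it the numbers
\[
 w=\sqrt{1-\beta^2},\qquad \ell=\sqrt{\rho^2-\beta^2},\qquad \ell_*=\sqrt{\rho_*^2-\beta^2},
\]
the set $B(\zeta)=\{z\in Q\colon|z-D|\le\ell_*\}$, and the ratio
\[
 M(\zeta)=\mu(B(\zeta))/\mu(B(0)).
\]
For $\xi\in\{\xi^\flat,\xi^\sharp\}$ and a planar set $F$ we put
\[
 \E^\xi_\zeta(F)=\int_{\partial^*F}\Big(w-\frac12|\xi\cdot\nu|\Big)d\mu_1+\int_F\dv D\,d\mu,
\]
where $\dv D=k(D_1/z_1+D_2/z_2)$. The two energies are denoted by $\E_\zeta^\flat$ and $\E_\zeta^\sharp$.
\end{definition}

\section{The rounded barrel}\label{sec:barrel}

By mean curvature we mean the sum of the principal curvatures.

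\begin{lemma}\label{lm:ode}
There is a smooth concave function $Y\colon[0,t_0]\to(0,\infty)$ with
\[
 Y'(0)=0,\qquad Y(t_0)=t_0,\qquad Y'(t_0)=-\tan\frac\pi{12},
\]
such that $\{|y|=Y(|x|)\}$ has mean curvature $n-1$. The function $Y$ and each of its derivatives are bounded independently of $k$. Moreover
\[
 Y''(t_0)=O(1/k),\qquad R:=\sqrt2\,t_0=\rho\Big(1-\frac1n\Big)+O(k^{-2}).
\]
\end{lemma}

\begin{proof}
We construct a solution with mean curvature $k$, and dilate it by $k/(n-1)$ at the end. If $(p,q)$ is the upward unit normal of the graph, the equations are
\begin{equation}\label{eq:ode}
 Y'=-\frac pq,\qquad \kappa:=p'=k\Big(1-\frac pt-\frac qY\Big).
\end{equation}
With $p(0)=0$, the second one is equivalent to
\begin{equation}\label{eq:volterra}
 \frac{p(t)}t=k\int_0^1\tau^kg(\tau t)\,d\tau,\qquad g=1-\frac qY .
\end{equation}
For each value $Y(0)\ge1$ the contraction principle gives a unique smooth local solution, which depends continuously on $Y(0)$. If $Y(0)=1$ it is constant.

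Let $Y(0)>1$, so that $0<\kappa(0)<1$. We follow the solution until $p=\sin\frac\pi{12}$ or $Y=t$. Differentiating \eqref{eq:ode} we get
\begin{equation}\label{eq:kappa}
 \kappa'=-\frac kt\Big(1-\frac{pt}{qY}\Big)\kappa+kp\Big(\frac1{t^2}-\frac1{Y^2}\Big).
\end{equation}
Hence $\kappa$ stays positive, and $p<t$ by \eqref{eq:ode}. Since $pt/(qY)\le\tan\frac\pi{12}<\frac12$, equation \eqref{eq:kappa} also gives $\kappa<2$.

Both stopping conditions are reached transversally. So the values of $Y(0)$ for which only the first occurs form an open set, and so do those for which only the second occurs. The latter set contains the values close to $1$. The former contains the values $Y(0)\ge4$, because for these $g\ge2/3$ and $p\ge t/3$ as long as $t\le1$. Thus for some $Y(0)$ the two conditions occur at the same point $t_0$. There $p+q=\sqrt2\rho$, and so
\[
 t_0=\frac{\sqrt2\rho}{1-\kappa(t_0)/k}.
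\]
In particular $1\le Y\le C$.

By \eqref{eq:volterra} we have $\sup|(p/t)^{(i)}|\le\sup|g^{(i)}|$. On the other hand $g^{(i)}$ equals $\frac{pt}{qY}(p/t)^{(i)}$ plus terms controlled by the lower derivatives of $p/t$. As $pt/(qY)<1/2$, induction on $i$ bounds all derivatives of $p/t$ independently of $k$. Now \eqref{eq:kappa} at $t_0$ gives $\kappa(t_0)=O(1/k)$, and the statement follows.
\end{proof}

\begin{definition}[rounded barrel]
Let $K\subset Q$ be the union of $\{z_1\le z_2<Y(z_1)\}$ and of its reflection in the diagonal. The \emph{rounded barrel} is the partition
\[
 \vec K=(K_1,\,S_2\setminus K_1,\,S_3\setminus K_1),\qquad K_1=\{(x,y)\colon(|x|,|y|)\in \overline K\}.
\]
\end{definition}

The set $K_1$ is convex. On the diagonal the two caps have normals $\rho\bar e\pm\frac12\check e$, so the three interfaces meet at $120$ degrees.

Write $K=\{r<f(\varphi)\}$ and $N=r/f(\varphi)$. Let $\varpi$ be the probability on $(-\frac\pi4,\frac\pi4)$ with density proportional to $f^n\co^k$, and let $\av{\cdot}$ be the average with respect to it. Then
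\begin{equation}\label{eq:polar}
 d\mu=\mu(K)\,nN^{n-1}\,dN\,d\varpi .
\end{equation}
Let $\vec n=\vec n(\varphi)$ be the outer normal of $K$. For $\varphi>0$ we have $\vec n=\cos\alpha\,e_r+\sin\alpha\,e_\varphi$, with $f'/f=-\tan\alpha$ and $\frac\pi6\le\alpha+\varphi\le\frac\pi4$. Since $t_0\le Y(t)\le t_0+(t_0-t)\tan\frac\pi{12}$, we obtain
\begin{equation}\label{eq:shape}
 \vec n_r\ge\frac1{\sqrt2},\qquad \frac R{\sqrt2}\le f\le R,\qquad (\log f^n\co^k)'=-n\tan\alpha-m\tan2\varphi\le-\frac n4 .
\end{equation}
The symmetric bounds hold for $\varphi<0$, and the last derivative is $O(n)$ near $0$. Thus the density of $\varpi$ is at most $Cne^{-n|\varphi|/C}$, and it is at least $n/C$ for $|\varphi|\le1/k$. Also, the mass beyond any angle is at most $C/n$ times the density at that angle. Hence every Lipschitz function $\Phi\ge0$ with $\Phi(0)=0$ satisfies
\begin{equation}\label{eq:hardy}
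 \av\Phi+\sup_{|\varphi|\le1/k}\Phi\le\frac Cn\av{|\Phi'|}.
\end{equation}

\begin{lemma}\label{lm:asym}
We have $\D(\vec K)=n|K_1|$, and
\begin{gather}
 \mu(K)\sim\frac{4\rho^{n+1}}{e\,n^2},\qquad \frac{\mu(B(0))}{\mu(K)}\sim\frac{\sqrt{\pi en}}{4\rho},\label{eq:volumes}\\
 \frac{\mu_1(\partial K)}{\mu(K)}=\frac{n+1+o(1)}{\rho^2},\qquad \frac1{\mu(K)}\int_{\partial K}\vec n\,d\mu_1=\frac{n+1+o(1)}\rho\,\bar e.\label{eq:areas}
\end{gather}
\end{lemma}

\begin{proof}
Let $P=\mu_1(\partial K)$ and $A=\mu_1(K\cap\{\varphi=0\})$. The level sets of $N$ are dilations of $\partial K$, so $\dv\vec n=(n-1)/N$. The divergence theorem on the two halves of $K$ and \eqref{eq:polar} give $P-A=n\mu(K)$. This is the first claim.

We have $\log(f/R)=-|\varphi|/\sqrt3+O(\varphi^2)$ and $R^n\sim\rho^n/e$. By \eqref{eq:shape} and dominated convergence, $\mu(K)=\frac1n\int f^n\co^k\sim2\sqrt3R^n/n^2$ and $\av{n|\varphi|}\to\sqrt3$. Since $\mu(B(0))=\frac1n\rho_*^n\int\co^k\sim\rho^n\sqrt{\pi/e}\;n^{-3/2}$, we get \eqref{eq:volumes}.

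By Lemma~\ref{lm:ode}, $\vec n=\rho\bar e\pm\frac12\check e+O(|\varphi|/k+\varphi^2)$ for $\pm\varphi>0$. On $\partial K$ the measure $\mu_1$ is comparable to $n\mu(K)\varpi$, so the error term has integral $O(\mu(K)/k)$. The divergence theorem for the field $\check e$ on $K\cap\{\varphi>0\}$ now gives
\[
 \frac P4-A=-\int_{K\cap\{\varphi>0\}}\frac{m\sin\varphi}{r\co}\,d\mu+o(\mu(K))=-(1+o(1))\mu(K).
\]
Therefore $\frac34P=(n+1+o(1))\mu(K)$, and \eqref{eq:areas} follows.
\end{proof}

\begin{definition}
We say that $\E^\xi_\zeta$ \emph{admits the constant} $W>0$ if, for all planar sets $F$,
\begin{equation}\label{eq:const}
 \E_\zeta^\xi(F)\ge n\big(W\mu(K)\big)^{\frac1n}\mu(F)^{\frac{n-1}n}.
\end{equation}
\end{definition}

Both sides of \eqref{eq:const} are homogeneous of degree $n-1$ under dilations of $F$.

\section{Reduction to the plane}\label{sec:red}

\begin{proposition}\label{pr:red}
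Let $0<a<1$, and let $E\subset\RR^n$ be a bounded set of finite perimeter with $|E|=|K_1|$. Put $v(\omega)=\mu(E_\omega)/\mu(K)$. There is a Borel family of parameters $\zeta(\omega)=(\beta^2,D)$, $\omega\in\Gamma$, such that:
\begin{enumerate}
\item[(i)] $av+1-a\le M(\zeta)$ almost everywhere;
\item[(ii)] $D=0$ almost everywhere on $\{\beta=0\}$;
\item[(iii)] if $\xi$ is a mixed calibration, equal to $\xi_\omega$ on the slice $\omega$, then
\[
 \int_{\partial^*E}\Big(1-\frac12|\xi\cdot\nu|\Big)d\H^{n-1}\ge c_k\int_\Gamma\E^{\xi_\omega}_{\zeta(\omega)}(E_\omega)\,d\omega .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The function $v$ has mean $1$. By Theorem~\ref{th:brenier} there is a convex function $\phi$ whose gradient sends the uniform probability on $B_{\rho_*}\subset\RR^n$ to the probability $(av+1-a)\,d\omega$ on $\Gamma$. Define
\[
 h(\omega)=\sup_{p\in B_{\rho_*}}\big(p\cdot\omega-\phi(p)\big),\qquad\omega\in\Gamma .
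\]
This function is semiconvex on $\Gamma$, and $|\nabla h|\le\rho_*$. It is twice differentiable on a Borel set $\Gamma'$ of full measure. On $\Gamma'$ we put
\[
 \beta=|\nabla h|,\qquad D=\frac1k(\Delta_1h,\Delta_2h),
\]
where $\Delta_i$ is the Laplacian of the $i$-th sphere. The Hessian vanishes at almost every point where the gradient does, which gives (ii).

Suppose that $p\in B_{\rho_*}$ and $\nabla\phi(p)=\omega\in\Gamma'$. Then $\omega'\mapsto h(\omega')-p\cdot\omega'$ has a minimum at $\omega$. Hence, for some $s\in\RR^2$ with $|s|\le\ell_*$,
\[
 p=\nabla h(\omega)+(s_1\omega_1,s_2\omega_2),\qquad \nabla^2h(\omega)+\operatorname{diag}(s_1I_k,s_2I_k)\ge0 .
\]
The Jacobian of the map $(\omega,s)\mapsto p$ is the determinant of this matrix. The traces of its diagonal blocks are $k(s_i+D_i)\ge0$. By Hadamard's inequality and the arithmetic--geometric mean inequality, the Jacobian is at most
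\[
 (s_1+D_1)^k(s_2+D_2)^k=2^{-k}\sigma(s+D)^m.
\]
For every Borel set $A\subset\Gamma'$ the area formula then gives
\[
 |B_{\rho_*}|\int_A(av+1-a)\,d\omega\le c_k\int_A\mu(B(\zeta))\,d\omega .
\]
Since $|B_{\rho_*}|=c_k\mu(B(0))$, this proves (i).

For (iii), suppose first that $h$ is smooth. We regard $\nabla h(\omega)$ as a field on $\RR^n$. It is tangent to the orbits, and its divergence is $\Delta_1h/z_1+\Delta_2h/z_2=\dv D$. If $\nu_Q$ is the component of $\nu$ along the slice, then $1\ge w|\nu_Q|+\nabla h\cdot\nu$. Therefore
\[
 \int_{\partial^*E}\Big(1-\frac12|\xi\cdot\nu|\Big)\ge\int_{\partial^*E}\Big(w|\nu_Q|-\frac12|\xi\cdot\nu_Q|\Big)+\int_E\dv D,
\]
and (iii) follows from Theorem~\ref{th:slice}.

In general we apply this to smooth averages of $h$ over rotations in $SO(k+1)^2$ close to the identity. Along a sequence, the gradients of the averages converge to $\nabla h$ almost everywhere. Averaging commutes with $\Delta_i$, and the distribution $\Delta_ih$ is not smaller than its pointwise value, which is integrable. As the functions $\omega\mapsto\int_{E_\omega}z_i^{-1}d\mu$ are nonnegative and bounded, the inequality passes to the limit.
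\end{proof}

By (i) and (iii), our task is to find $a$ such that, whenever $M(\zeta)>1-a$, one of the two planar energies admits a constant $W$ with $M(\zeta)\le aW+1-a$.

\section{The planar inequality away from the origin}\label{sec:far}

\begin{proposition}\label{pr:far}
For every $\eps>0$ there is $\eta>0$ with the following property. If $k$ is large, $|\zeta|\ge\eps$ and $M(\zeta)\ge n^{-2}$, then $\E^\flat_\zeta$ admits the constant $(1+\eta)M(\zeta)$.
\end{proposition}

\begin{proof}
Let $q$ be a maximum point of $\sigma$ on $B(\zeta)$, and set $\sigma_0=\sigma(q)$ and $\lambda=|q|/\sigma_0\ge1$. Since $n^{-2}\mu(B(0))\le\mu(B(\zeta))\le\pi\sigma_0^m$, we have
\begin{equation}\label{eq:sigma0}
 \sigma_0\ge\rho-o(1).
\end{equation}

\emph{Step 1: a lower bound by transport.} Consider the orthonormal frame
\[
 U_1=\frac{(z_2,z_1)}r=\co\,e_r-\si\,e_\varphi,\qquad U_2=\frac{(-z_1,z_2)}r=\si\,e_r+\co\,e_\varphi .
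\]
By \eqref{eq:div}, $r\dv U_1=m/\co-\co$ and $r\dv U_2=-\si$. Moreover
\[
 \xi^\flat=\co\,U_2+\frac{3\si\co}{m+1}e_r,\qquad \dv D=\frac m{r\co}D\cdot U_1 .
\]
For $T\in\RR^2$ put $Z_T=(T_1+\si^2/20)U_1+T_2U_2$. We claim that
\begin{equation}\label{eq:lens}
 T_1^2+\Big(|T_2|+\frac12\Big)^2\le w^2-\frac{90}{m^2}
\end{equation}
implies $|Z_T\pm\frac12\xi^\flat|\le w$. Indeed, the vector $T_1U_1+(T_2\pm\frac\co2)U_2$ has squared length at most $w^2-90/m^2-\si^2/4$. The remaining terms have length at most $\si^2/20+2|\si|/m$. They increase the squared length by at most three times this amount, hence by at most $\si^2/4+90/m^2$. This proves the claim, and so \eqref{eq:lens} gives
\begin{equation}\label{eq:ZT}
 Z_T\cdot\nu\le w-\tfrac12|\xi^\flat\cdot\nu|\qquad\text{for all unit vectors }\nu .
\end{equation}

For fixed $T$ as in \eqref{eq:lens}, and a suitable constant $C_0$, we have
\[
 \frac{r\co}m\dv Z_T=\Big(T_1+\frac{\si^2}{20}\Big)\Big(1-\frac{\co^2}m\Big)-\frac{\si^2\co^2}{5m}-\frac{T_2\si\co}m\ge\Big(1-\frac1m\Big)T_1+\frac{\si^2}{40}-\frac{C_0}{m^2}.
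\]
Also $\ell_*+D\cdot U_1\ge q\cdot U_1\ge\sigma_0\sqrt\co$. Define
\[
 L(T)=\sigma_0-\ell_*+\Big(1-\frac1m\Big)T_1-\frac{C_0}{m^2},
\]
and let $\Omega$ be the compact convex set where \eqref{eq:lens} holds and $L\ge\sigma_0-1/40$. On $\Omega$ we have $L>0$, and $(\sigma_0-L)(1-\sqrt\co)\le\si^2/40$. Thus
\begin{equation}\label{eq:divZT}
 \dv(Z_T+D)\ge\frac m{r\co}\Big(\sigma_0\sqrt\co+L-\sigma_0+\frac{\si^2}{40}\Big)\ge\frac{mL(T)}\sigma\qquad\text{for }T\in\Omega .
\end{equation}

Let $I=\int_\Omega L^m\,dT$, and let $F$ be a planar set with $\mu(F)>0$. The functions $z_1z_2$ and $(z_2^2-z_1^2)/2$ are coordinates on $Q$, with gradients $rU_1$ and $rU_2$. In these coordinates let $T=\nabla\phi$ be the map of Theorem~\ref{th:brenier} which sends $\mu|_F/\mu(F)$ to $L^m\,dT|_\Omega/I$. Almost everywhere on $F$,
\[
 \Big(\frac{L(T)}\sigma\Big)^m\,r^2\det\nabla^2\phi=\frac I{\mu(F)}.
\]
Apply the divergence theorem to $z\mapsto Z_{T(z)}(z)$, first with $\phi$ mollified, and then use Fatou's lemma. By \eqref{eq:ZT}, \eqref{eq:divZT} and the arithmetic--geometric mean inequality,
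\[
 \E^\flat_\zeta(F)\ge\int_F\Big(\frac{mL(T)}\sigma+r\operatorname{tr}\nabla^2\phi\Big)d\mu\ge n\,I^{\frac1n}\mu(F)^{\frac{n-1}n}.
\]
So $\E_\zeta^\flat$ admits the constant $W=I/\mu(K)$. By \eqref{eq:volumes},
\begin{equation}\label{eq:ratio}
 \frac W{M(\zeta)}\sim\frac{\sqrt{\pi en}}{4\rho}\,\frac I{\mu(B(\zeta))}.
\end{equation}

\emph{Step 2: two upper bounds for $\mu(B(\zeta))$.} Since $\nabla\sigma$ is parallel to $U_1$, we have $q=D+\ell_*U_1(q)$. The points of $B(\zeta)$ have the form $z=q-\delta U_1(q)+\tau U_2(q)$, with $\tau^2\le2\ell_*\delta-\delta^2$. A computation gives
\[
 \frac{\sigma(z)^2}{\sigma_0^2}=\frac{z_1}{q_1}\,\frac{z_2}{q_2}=\Big(1-\frac{\lambda\delta}{\sigma_0}\Big)^2-\Big(\frac{\tau-\tau_\delta}{\lambda\sigma_0}\Big)^2,
\]
where $\tau_\delta$ does not depend on $\tau$, and $\lambda\delta<\sigma_0$ because $z\in Q$. In particular $\sigma\le\sigma_0-\delta$, and so
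\begin{equation}\label{eq:M1}
 \mu(B(\zeta))\le\int_{-\ell_*}^{\ell_*}2\sqrt{\ell_*^2-t^2}\,(\sigma_0-\ell_*+t)_+^m\,dt .
\end{equation}
We also have $(\sigma/\sigma_0)^m\le\exp\big(-\frac{m\lambda\delta}{\sigma_0}-\frac{m(\tau-\tau_\delta)^2}{2\lambda^2\sigma_0^2}\big)$. We integrate this over $\{\tau^2\le2\ell_*\delta\}$. Replacing $\tau_\delta$ by $0$ can only increase the integral, whence
\begin{equation}\label{eq:M2}
 \mu(B(\zeta))\le\frac{\sigma_0^{m+1}}m\Big(\frac{2\pi\ell_*\sigma_0}{m(\lambda^3+\ell_*/\sigma_0)}\Big)^{\frac12}.
\end{equation}

\emph{Step 3: comparison.} It is enough to prove that $\liminf W/M(\zeta)>1$ along any sequence of parameters as in the statement, with $k\to\infty$. We may assume that $\ell$, $\lambda$, $\sigma_0$ and $\sigma_0/m$ have limits in $[0,\infty]$. Put $\ell_1^2=\ell^2-90/m^2$, so that $\ell_1^2-\ell_*^2\sim\rho^2/n$. The section $\{T_1=t\}$ of the set \eqref{eq:lens} has length
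\[
 H(t)=\sqrt{1+4(\ell_1^2-t^2)}-1,\qquad|t|\le\ell_1 .
\]

Suppose first that $\ell\to0$. Then $\Omega$ is the whole set \eqref{eq:lens}. Uniformly for $|t|\le\ell_*$, we have $L^m\sim(\sigma_0-\ell_*+t)^m$ and
\[
 H(t)\sim2(\ell_1^2-t^2)\ge4\sqrt{\ell_1^2-\ell_*^2}\,\sqrt{\ell_*^2-t^2}.
\]
By \eqref{eq:M1}, $I\ge(2\rho-o(1))\,n^{-1/2}\mu(B(\zeta))$. So $\liminf W/M\ge\sqrt{\pi e}/2>1$.

Suppose next that $\ell$ and $\sigma_0/m$ both have positive limits. Then $I/\sigma_0^m$ stays away from zero, while $\mu(B(\zeta))\le\pi\sigma_0^m$. So $W/M\to\infty$.

Finally suppose that $\ell$ has a positive limit and $\sigma_0/m\to0$. Then $m(\ell_1-\ell_*)\sim\rho^2/(2\ell)$. Under the substitution $t=\ell_1-\sigma_0s/m$ we have, for fixed $s>0$,
\[
 H\sim\frac{4\ell\sigma_0s}m,\qquad\Big(\frac L{\sigma_0}\Big)^m\sim e^{\frac1{2A_1}-A_2-s},\qquad\text{where }A_1=\frac{\ell\sigma_0}{\rho^2},\quad A_2=\frac\ell{\sigma_0}.
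\]
By Fatou's lemma, $I\ge(4\ell-o(1))\,\sigma_0^{m+2}m^{-2}e^{1/(2A_1)-A_2}$. With \eqref{eq:ratio} and \eqref{eq:M2} this gives
\[
 \Big(\frac WM\Big)^2\ge(1-o(1))\,\Big[A_1e^{\frac1{A_1}-1}\Big]\,\Big[\frac{\lambda^3+A_2}2\,e^{2-2A_2}\Big].
\]
By \eqref{eq:sigma0} the limit of $A_2$ lies in $[0,1]$. So in the limit each bracket is at least $1$, and both equal $1$ only if $A_1$, $A_2$ and $\lambda$ tend to $1$. In that case $\ell\to\rho$, $q\to\rho\bar e$ and $D=q-\ell_*U_1(q)\to0$, against $|\zeta|\ge\eps$.
\end{proof}

\section{The planar inequality near the origin}\label{sec:near}

In this section $|\zeta|\le\eps$. The number $\eps>0$ is independent of $k$, and will be decreased finitely many times. We use the quantities
\[
 b=\frac{\beta^2}{2\rho^2},\qquad u=\log\frac{\ell+\bar D}\rho=\frac{\bar D}\rho-b+O(|\zeta|^2).
\]

We first adapt $K$ to the parameter. For $\varphi>0$ define a field $X=X(\varphi)$ by
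\[
 X_1=\lambda\,\vec n_1-D_1,\qquad X_2=\sqrt{w^2-X_1^2},
\]
where the number $\lambda$ is chosen so that $X=\ell e_r+\frac12e_\varphi$ at $\varphi=0^+$. For $\varphi<0$ define $X$ in the same way with the two indices exchanged, so that $X=\ell e_r-\frac12e_\varphi$ at $\varphi=0^-$. For $\zeta=0$ we have $X=\vec n$.

Let $K_\zeta=\{r<f(\varphi)\}$ be the set with outer normal $X/w$ and with $f(0)=R$. From now on $f$, $N$, $\varpi$ and $\av\cdot$ refer to $K_\zeta$. By \eqref{eq:shape}, for $\eps$ small,
\[
 X_r\ge0.7,\qquad\tfrac12\le f\le0.87,\qquad \sgn(\varphi)\,(\log f^n\co^k)'\le-n/5 .
\]
So \eqref{eq:polar}, the bounds on the density of $\varpi$, and \eqref{eq:hardy} hold for $K_\zeta$ as well. Define $\Psi=\Psi(\varphi)$ by
\[
 \dv(X+D)=(n-1)\frac{\Psi}N\qquad\text{for }\varphi\ne0 .
\]

\begin{lemma}\label{lm:deform}
We have $|\Psi-1|\le C|\zeta|$ and $\av{(\Psi-\av\Psi)^2}\le C|\zeta|^2/k^2$. Moreover there are numbers $a_1\to1$ and $a_2\to0$, depending only on $k$, such that
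\begin{equation}\label{eq:deform}
 n\log\av\Psi+\log\frac{\mu(K_\zeta)}{\mu(K)}=(n+a_1)u+a_2b+O(|\zeta|^2).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi>0$,
\[
 (n-1)f\,\Psi=k\lambda\frac{r\vec n_1}{z_1}+k\frac r{z_2}(X_2+D_2)+X'\cdot e_\varphi .
\]
By Lemma~\ref{lm:ode}, on each side of the diagonal the derivatives of $\Psi$ and $f$ in $(\varphi,\zeta)$ are bounded independently of $k$. For $\zeta=0$ we have $\Psi=1$. At $\varphi=0^\pm$ the right-hand side is $m(\ell+\bar D)+X'\cdot e_\varphi$, while $(n-1)R=m\rho+O(1)$. So $\Theta=\Psi-e^u$ vanishes for $\zeta=0$, and for $i=1,2$
\[
 |\partial_\zeta^i\Theta|\le C\big(|\varphi|+1/k\big),\qquad|\partial_\zeta^i\log f|\le C|\varphi| .
\]
All moments of $n|\varphi|$ with respect to $\varpi$ are bounded. This gives the first two claims. Differentiating under the integral sign, it also shows that $n\av\Theta$ and $\log\mu(K_\zeta)$ have bounded first and second derivatives in $\zeta$. Hence the left-hand side of \eqref{eq:deform}, minus $nu$, has bounded second derivatives.

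It remains to compute the differential at $\zeta=0$, which we denote by a dot. By \eqref{eq:polar}, $n\mu(K_\zeta)\av\Psi=\int_{K_\zeta}\dv(X+D)\,d\mu$. For $\zeta=0$ the integrand equals $n-1$ on $\partial K$. Moreover $\dot X\cdot e_\varphi=0$ on the diagonal, and $\dot X\cdot\vec n=\dot w$. Therefore the differential of the left-hand side of \eqref{eq:deform} is
\[
 \frac1{\mu(K)}\int_K\dv(\dot X+\dot D)\,d\mu=\frac1{\mu(K)}\int_{\partial K}(\dot w+\dot D\cdot\vec n)\,d\mu_1 .
\]
By \eqref{eq:areas} this is the linear function $(n+1+o(1))\bar D/\rho-(n+1+o(1))b$.
\end{proof}

\begin{proposition}\label{pr:near}
If $\eps$ is small and $k$ is large, then $\E_\zeta^\sharp$ admits the constant
\begin{equation}\label{eq:W}
 W(\zeta)=\exp\big((n+a_1)u+a_2b-C|\zeta|^2\big).
\end{equation}
For $\zeta=0$ and $\mu(F)>0$, equality in \eqref{eq:const} implies that $F$ is a dilation of $K$.
\end{proposition}

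\begin{proof}
Put $\tilde\mu=\mu/\mu(K_\zeta)$ and $\tilde\E=\E^\sharp_\zeta/(n\mu(K_\zeta))$. We will prove that
\begin{equation}\label{eq:goal}
 \tilde\E(F)\ge\Psi_*+\frac1C\int_F\Big(1-\frac1N\Big)_+d\tilde\mu\qquad\text{if }\tilde\mu(F)=1,
\end{equation}
where $\Psi_*=\av\Psi-C|\zeta|^2/k^2$. By scaling and Lemma~\ref{lm:deform} this gives \eqref{eq:W}. It also gives the case of equality, since the integral vanishes only if $F\subset K_\zeta$.

Call a set \emph{simple} if it is compactly contained in $Q$ and bounded by finitely many $C^1$ arcs transversal to the rays. By Theorem~\ref{th:approx} it is enough to prove \eqref{eq:goal} for simple polygons.

\emph{Step 1: the calibration.} Let $\hat\xi=\sgn(\varphi)\xi^\sharp$. Let $V=V(\varphi)$ be any field, smooth on each side of the diagonal, with
\[
 |V|+|V'|\le C,\qquad V_r\ge\tfrac12,\qquad V_\varphi(0^\pm)=\pm\tfrac12 .
\]
The field $V-\frac12\hat\xi$ is tangent to the diagonal from both sides. The divergence theorem gives, for $F$ simple,
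\begin{equation}\label{eq:identity}
\begin{gathered}
 \E_\zeta^\sharp(F)=\int_F\dv(V+D)\,d\mu+\int_{\partial F}\dd_V\,d\mu_1,\\
 \dd_V=w-\max\{V\cdot\nu,\ (V-\hat\xi)\cdot\nu\}.
\end{gathered}
\end{equation}
For $\xi^\sharp$ we have $\gamma\sim2\cdot10^{-4}m$ and $\gamma/\sqrt j\to0.02$. It follows that
\begin{equation}\label{eq:sharp}
 0\le\hat\xi_r\le0.02,\qquad|\hat\xi|^2\le\co^{j-1},\qquad2V\cdot\hat\xi\ge\co^{j-1}\big(1+\tfrac12\gamma|\si|\big).
\end{equation}
For the last inequality we used $\co\sgn(\varphi)V_\varphi\ge\frac12-C|\si|$. In particular $|V-\hat\xi|\le|V|$, and so $\dd_V\ge w-|V|$.

Now take $V=X$, and write $\dd=\dd_X$ and $\nu_0=X/w$. Both $X$ and $X-\hat\xi$ have length at most $w$ and radial component at least $0.68$. Testing them against the unit vector $\nu-2\nu_re_r$, and noting that their angular components are at most $0.74$ in modulus, we get
\begin{equation}\label{eq:inward}
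 \dd\ge\tfrac32f|\nu_r|\quad\text{if }\nu_r<0,\qquad\qquad\dd\ge\tfrac14-|\nu_r|\quad\text{always}.
\end{equation}
Let $\chi=(1+\frac12\gamma|\si|)^{-1}$. By \eqref{eq:sharp} we have $|\chi X-\hat\xi|\le\chi w$, and therefore
\begin{equation}\label{eq:well}
 \dd\ge(1-\chi)(w-X\cdot\nu)\ge\frac1C\min\{k|\varphi|,1\}\,|\nu-\nu_0|^2 .
\end{equation}
We claim that, for $\theta\ge0$ smaller than an absolute constant,
\begin{equation}\label{eq:young}
 \theta|\nu-\nu_0|\le\dd+C\big(\theta^2+\theta\,1_{\{k|\varphi|\le C\theta\}}\big)|\nu_r| .
\end{equation}
By \eqref{eq:sharp}, $\hat\xi\cdot\nu_0\ge|\hat\xi|/4$. So if $|\nu-\nu_0|\le1/4$ we have $\hat\xi\cdot\nu\ge0$, hence $\dd=\frac w2|\nu-\nu_0|^2$, and also $\nu_r\ge1/4$. The claim then follows from Young's inequality. If $|\nu_r|\le1/8$ it follows from \eqref{eq:inward}. In the remaining case it is obvious when $k|\varphi|\le C\theta$, and follows from \eqref{eq:well} otherwise.

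\emph{Step 2: a Poincar\'e inequality.} Let $F$ be simple. For each $\varphi$, let $P_+(\varphi)$ and $P_-(\varphi)$ be the sums of $N^{n-1}$ over the points of $\partial F$ on that ray with $\nu_r>0$ and $\nu_r<0$ respectively. The function $G=P_+-P_-$ is nonnegative and Lipschitz. Put $\bar G=\av G$. By \eqref{eq:polar} and \eqref{eq:identity},
\begin{equation}\label{eq:rays}
 \tilde\E(F)=\av{\Psi G}+\T,\qquad\T=\Big\langle\sum\frac{N^{n-1}\,\dd}{f|\nu_r|}\Big\rangle,
\end{equation}
where the sum runs over the points of $\partial F$ on the ray. In particular $\tilde\E(F)\ge0$. By \eqref{eq:inward},
\begin{equation}\label{eq:Pminus}
 \av{P_-}\le\tfrac23\T .
\end{equation}
We claim that
\begin{equation}\label{eq:poincare}
 \big\langle\big(\sqrt G-\sqrt{\bar G}\big)^2\big\rangle\le C\T .
\end{equation}

Along $\partial F$ we have $|d\log N/d\varphi|\le C|\nu-\nu_0|/|\nu_r|$. So \eqref{eq:young} and \eqref{eq:Pminus} give, for every sufficiently small function $\theta(\varphi)\ge0$,
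\begin{equation}\label{eq:dual}
 \frac1n\av{\theta|G'|}\le C\T+C\big\langle G\big(\theta^2+\theta\,1_{\{k|\varphi|\le C\theta\}}\big)\big\rangle .
\end{equation}
Let $G_0=G(0)$. For a small constant $\theta_0>0$ put
\[
 \Phi=\frac{(G-G_0)^2}{G+G_0},\qquad\theta=\theta_0\frac{|G-G_0|}{G+G_0},\qquad J=\frac1n\av{|\Phi'|},
\]
with the convention $0/0=0$. Then $\theta_0|\Phi'|\le3\theta|G'|$ and $G\theta^2\le\theta_0^2\Phi$.

Let $s$ be the supremum of $|G-G_0|$ on $\{|\varphi|\le1/k\}$. On this interval $G\theta\le\theta_0s$ and $\theta\le2\theta_0s/(s+G_0)$. The density of $\varpi$ is at most $Ck$, so
\[
 \av{G\theta\,1_{\{k|\varphi|\le C\theta\}}}\le C\theta_0^2\frac{s^2}{s+G_0}\le C\theta_0^2\sup_{|\varphi|\le1/k}\Phi .
\]
Now \eqref{eq:dual} and \eqref{eq:hardy} give $\theta_0J\le C\T+C\theta_0^2J$. For $\theta_0$ small we conclude that $\av\Phi\le CJ\le C\T$. This implies \eqref{eq:poincare}, because $(\sqrt G-\sqrt{G_0})^2\le\Phi$ and, by the triangle inequality in $L^2(\varpi)$, $(\sqrt{\bar G}-\sqrt{G_0})^2\le\av\Phi$.

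\emph{Step 3: the inner part.} We show that there is an absolute constant $\delta>0$ such that, if $F\subset\{N<1+2\delta\}$ is simple and $1/n\le\tilde\mu(F)\le1$, then
\begin{equation}\label{eq:inner}
 \tilde\E(F)\ge\Psi_*\tilde\mu(F)+\frac14\int_F\Big(1-\frac1N\Big)_+d\tilde\mu .
\end{equation}
Put $\iota=1/(n-1)$. In the variable $t=N^{n-1}$, the trace $A$ of $F$ on a ray has measure $G$ and lies in $(0,G+P_-)$. Hence
\[
 G^{1+\iota}\le(1+\iota)\int_At^\iota\,dt\le(G+P_-)^{1+\iota}-P_-^{1+\iota}\le G^{1+\iota}+(1+\iota)G^\iota P_- .
\]
The average of the second term is $\tilde\mu(F)$. So $\mathcal X=\tilde\mu(F)-\bar G^{1+\iota}$ is nonnegative, and $\bar G\le1$. We also have $G^\iota\le1+2\delta$ and $\bar G\ge1/(2n)$. Thus $g=G/\bar G$ satisfies $g^\iota\le1+4\delta$.

The quantity $g^{1+\iota}-1-(1+\iota)(g-1)$ is at most $\iota(g-1)^2$ by Bernoulli's inequality, and at most $4\delta g$ when $g\ge2$. So it is at most $C(\delta+\iota)(\sqrt g-1)^2$. By \eqref{eq:poincare} and \eqref{eq:Pminus}, for $\delta$ small,
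\[
 \mathcal X\le C(\delta+\iota)\T+\tfrac23(1+\iota)(1+2\delta)\T\le0.7\,\T .
\]
Next write $G-\bar G=2\sqrt{\bar G}(\sqrt G-\sqrt{\bar G})+(\sqrt G-\sqrt{\bar G})^2$. Lemma~\ref{lm:deform} and \eqref{eq:poincare} give
\[
 |\av{\Psi G}-\av\Psi\bar G|\le C\frac{|\zeta|}k\sqrt{\bar G\T}+C|\zeta|\T\le\frac\T{20}+C\frac{|\zeta|^2}{k^2}\bar G .
\]
This fixes the constant in $\Psi_*$. Since $\bar G\ge\tilde\mu(F)-\mathcal X$ and $|\Psi_*-1|\le C\eps$, identity \eqref{eq:rays} yields
\[
 \tilde\E(F)\ge\Psi_*\bar G+0.95\,\T\ge\Psi_*\tilde\mu(F)+\tfrac14\mathcal X .
\]
Finally let $N_0=\bar G^\iota\le1$. We have $\int_FN^{-1}d\tilde\mu=(1+\iota)\bar G$ and $\int_Q(N_0/N-1)_+d\tilde\mu=\iota\bar G^{1+\iota}$. Hence $\int_F(1-N_0/N)_+d\tilde\mu\le\mathcal X$, and \eqref{eq:inner} follows.

\emph{Step 4: the outer part.} We show that there is $\eta>0$, depending only on $\delta$, such that if $F\subset\{N>1+\delta\}$ is simple and $\tilde\mu(F)\le1$, then
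\begin{equation}\label{eq:outer}
 \tilde\E(F)\ge(1+\eta)\tilde\mu(F).
\end{equation}
Apply \eqref{eq:identity} to $V=\rho(1-\eta)U_1+\frac12\sgn(\varphi)U_2$, where $U_1,U_2$ are as in Section~\ref{sec:far}. We have $|V|\le1-\eta/2$. If $\eps$ is small compared with $\eta$, we get
\begin{equation}\label{eq:crude}
 \E_\zeta^\sharp(F)\ge\frac\eta4\mu_1(\partial F)+n(1-2\eta)\int_F\frac\rho{\sigma\sqrt\co}\,d\mu .
\end{equation}
Let $F_0=F\cap\{\sigma\le(1+\eta)\rho\}$. On $F$ we have $\sigma=Nf\sqrt\co\ge(1+\delta)R(1-C|\varphi|)$. So, if $\eta\le\delta/2$, on $F_0$ we have $|\varphi|\ge\delta/C$ and $\co^{-1/2}\ge1+\delta^2/C$. We fix $\eta$ so small that \eqref{eq:crude} gives
\[
 \E_\zeta^\sharp(F)\ge n(1+2\eta)\mu(F_0).
\]

To estimate $F\setminus F_0$ we may assume $\E_\zeta^\sharp(F)\le2n\mu(F)$. Since $|\nabla\log\sigma^m|=m/(\sigma\sqrt\co)$, inequality \eqref{eq:crude} bounds the total variation of $\sigma^m1_F$ by $Cn\mu(F)$. The Sobolev inequality in $\RR^2$ and the bound $\mu(F)\le\mu(K_\zeta)\le\rho^m$ give
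\[
 (1+\eta)^m\rho^m\mu(F\setminus F_0)\le\int_F\sigma^{2m}\,dz\le Cn^2\mu(F)^2\le Cn^2\rho^m\mu(F).
\]
So $\mu(F\setminus F_0)=o(1)\mu(F)$, and \eqref{eq:outer} follows.

\emph{Step 5: conclusion.} We may assume $\Psi_*\le1+\eta/2$. Let $F$ be a simple polygon with $\tilde\mu(F)=1$, and let $\mathcal Y\le1$ be the integral in \eqref{eq:goal}. By the coarea formula there is $t\in(1+\delta,1+2\delta)$ such that $F'=F\cap\{N<t\}$ and $F''=F\cap\{N>t\}$ are simple, and
\[
 \mu_1(F\cap\{N=t\})\le C\mu(F\cap\{N>1+\delta\})\le C\mu(K_\zeta)\mathcal Y .
\]
Hence $\tilde\E(F)\ge\tilde\E(F')+\tilde\E(F'')-C\mathcal Y/n$. If $\tilde\mu(F')\ge1/n$, then \eqref{eq:inner} and \eqref{eq:outer} give $\tilde\E(F)\ge\Psi_*+(\eta/2-C/n)\mathcal Y$. Otherwise $\tilde\E(F')\ge0$ and \eqref{eq:outer} give $\tilde\E(F)\ge1+\eta-C/n$. In both cases \eqref{eq:goal} holds.
\end{proof}

\begin{lemma}\label{lm:compare}
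There are numbers $a$, depending only on $k$, with $n(1-a)\to3/4$ and such that, for $\eps$ small and $k$ large, the constant \eqref{eq:W} satisfies
\[
 M(\zeta)\le e^{-b/4}\big(aW(\zeta)+1-a\big).
\]
\end{lemma}

\begin{proof}
Let $\EE$ be the average with respect to the probability proportional to $\co^kd\varphi$. In polar coordinates $M(\zeta)=\EE\,(g/\rho_*)^n$, where
\[
 g=D\cdot e_r+\sqrt{\ell_*^2-(D\cdot e_\varphi)^2}\le\ell_*+\bar D\cos\varphi+\check D\sin\varphi-\frac{(D\cdot e_\varphi)^2}{2\ell_*}.
\]
Put $g_0=\ell_*+\bar D$. Since $(D\cdot e_\varphi)^2\ge0.9\check D^2-9|D|^2\varphi^2$, we have
\begin{gather*}
 n\log\frac g{g_0}\le A_1+A_2-\frac{0.45\,n\check D^2}{\ell_*g_0},\\
 A_1=\frac{n\bar D(\cos\varphi-1)}{g_0}+Cn|D|^2\varphi^2,\qquad A_2=\frac{n\check D\sin\varphi}{g_0}.
\end{gather*}
Here $|A_1|\le C|\zeta|n\varphi^2$, while $\EE e^{k\varphi^2}\le C$ and $n\EE(1-\cos\varphi)\to1/4$. Moreover $(\log\co^k)''\le-4k$, so Theorem~\ref{th:gauss} applies to $\sin\varphi$. Hence
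\[
 \frac14\log\EE e^{4A_1}\le-\Big(\frac14+o(1)\Big)\frac{\bar D}\rho+C|\zeta|^2,\qquad\frac34\log\EE e^{\frac43A_2}\le\frac{n^2\check D^2}{3mg_0^2}.
\]
In this proof the terms $o(1)$ depend only on $k$.

The function $n\log(g_0/\rho_*)-nu$ vanishes at $\zeta=0$ and has bounded second derivatives. Its linear part is $(\frac12+o(1))\bar D/\rho-(1+o(1))b$. Since $1/3<0.45$, H\"older's inequality gives
\[
 \log M\le(n+a_3)u-\Big(\frac34+o(1)\Big)b-\frac nC\check D^2+C|\zeta|^2,\qquad a_3\to\frac14 .
\]
We set $a=(n+a_3)/(n+a_1)$ and $t=\log W(\zeta)$. Then $n(1-a)\to3/4$. By \eqref{eq:W}, $|t|\le C\eps n$ and $|\zeta|\le C(|t|/n+b+|\check D|)$. So the last inequality implies
\[
 \log M\le at-\frac b4+C\frac{t^2}{n^2}.
\]
The convex function $\log(ae^t+1-a)-at$ vanishes at $0$ with its derivative, and its second derivative is at least $1/(Cn)$ on $[-1,1]$. It is therefore at least $\min\{t^2,|t|\}/(Cn)$. For $\eps$ small and $k$ large this dominates $Ct^2/n^2$.
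\end{proof}

\section{Minimality and uniqueness of the rounded barrel}\label{sec:main}

\begin{proposition}\label{pr:scalar}
Let $E\subset\RR^n$ be a bounded set of finite perimeter with $|E|=|K_1|$. There is a mixed calibration $\xi$ such that
\[
 \int_{\partial^*E}\Big(1-\frac12|\xi\cdot\nu|\Big)d\H^{n-1}\ge\D(\vec K),
\]
and the inequality is strict unless $E=K_1$.
\end{proposition}

\begin{proof}
Fix $\eps$ and $a$ as in Section~\ref{sec:near}, and then $\eta$ as in Proposition~\ref{pr:far}. For $k$ large, $1-a\ge n^{-2}$ and $(1+\eta)a>1$. Let $v$ and $\zeta$ be given by Proposition~\ref{pr:red}. We take $\xi_\omega=\xi^\sharp$ if $|\zeta(\omega)|<\eps$, and $\xi_\omega=\xi^\flat$ otherwise.

For almost every $\omega$, the energy $\E^{\xi_\omega}_{\zeta(\omega)}$ admits a constant $W\ge v(\omega)$, with $W>v(\omega)$ unless $\zeta(\omega)=0$. Indeed, if $|\zeta|\ge\eps$, Proposition~\ref{pr:far} and Proposition~\ref{pr:red}(i) give $W=(1+\eta)M>v$. If $|\zeta|<\eps$, Lemma~\ref{lm:compare} gives
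\[
 av+1-a\le e^{-b/4}(aW+1-a),
\]
and $b=0$ implies $\zeta=0$ by Proposition~\ref{pr:red}(ii).

By \eqref{eq:const} we obtain $\E^{\xi_\omega}_{\zeta(\omega)}(E_\omega)\ge n\mu(E_\omega)$. We integrate over $\Gamma$ and use Proposition~\ref{pr:red}(iii). Since $n|E|=\D(\vec K)$, this gives the inequality.

If equality holds, then $\zeta=0$ almost everywhere on $\{v>0\}$. Thus $v\le W(0)=1$. As $v$ has mean $1$, it equals $1$ almost everywhere. The case of equality in Proposition~\ref{pr:near} now gives $E_\omega=K$ for almost every $\omega$.
\end{proof}

\begin{theorem}[main result]\label{th:main}
There is $k_0$ such that, for $k\ge k_0$, every admissible partition $\vec E$ of $\RR^{2k+2}$ with $|E_1|>0$ satisfies
\[
 \Delta_{\vec E}\ge\Delta_{\vec K},
\]
with equality if and only if $\vec E$ is a dilation of $\vec K$. In particular the rounded barrel is an isoperimetric partition.
\end{theorem}

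\begin{proof}
By scaling we may assume $|E_1|=|K_1|$. Lemma~\ref{lm:calib} and Proposition~\ref{pr:scalar} give $\D(\vec E)\ge\D(\vec K)$.

Suppose that equality holds. Then $E_1=K_1$. Since $|\xi|<1$ outside $\Cone$, the interface $\partial^*E_2\cap\partial^*E_3$ lies in $\Cone$ up to an $\H^{n-1}$-null set. So $E_2$ has no perimeter in the connected open sets $S_2\setminus K_1$ and $S_3\setminus K_1$, and its characteristic function is constant on each of them. The behaviour at infinity forces $\vec E=\vec K$.

The last claim follows because every compactly supported change of $\vec K$ with locally finite perimeter is admissible.
\end{proof}

The leaves of the Hardt--Simon foliation approach $\Cone$ like $r^{-\gamma_-}$, where $\gamma_->1$ is the smaller root of $t^2-(m-1)t+m=0$.

\begin{theorem}[uniqueness]\label{th:unique}
Let $k\ge k_0$, and let $\vec E$ be an isoperimetric partition of $\RR^{2k+2}$ with $0<|E_1|<\infty$ and with blow-down $\vec S$. Suppose that
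\[
 \dist(p,\Cone)=o(|p|^{-\gamma_-})\qquad\text{as }|p|\to\infty,\quad p\in\partial^*E_2 .
\]
Then $\vec E$ is a dilation of $\vec K$.
\end{theorem}

\begin{proof}
Here $k$ is fixed, and the constants may depend on $k$ and $\vec E$. We may assume $|E_1|=|K_1|$. The finite region of an isoperimetric partition is bounded \cite{NPT1,BN}, so $E_2$ minimizes perimeter outside a ball. Its blow-down is smooth outside the origin. By De Giorgi's regularity theorem \cite{Ma}, for $r_0$ large the interface in $\{\bar z\ge r_0\}$ is a smooth minimal graph $\check z=\psi(\bar z,\omega)$ over $\Cone$, with small gradient. We may suppose that $|\psi|\le\bar z^{-\gamma_-}$ there.

We first improve the decay. Let $A=r_0^{k-\gamma_-}$ and $g=A\bar z^{-k}+\lambda\bar z^{-\gamma_-}$, with $0\le\lambda\le1$. Since $g''>0$ and $\bar zg'+g<0$,
\[
 \frac{g''}{1+g'^2}+m\frac{\bar zg'+g}{\bar z^2-g^2}\le g''+m\frac{\bar zg'+g}{\bar z^2}=Ak(3-k)\bar z^{-k-2}<0 .
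\]
This says that the set $\{\check z<g(\bar z)\}$ is strictly mean convex for $\bar z>r_0$. If $\lambda=\sup(\psi-A\bar z^{-k})\bar z^{\gamma_-}$ were positive, the supremum would be attained at a point with $\bar z>r_0$, by the decay assumption. The minimal graph would touch the boundary of this set from inside, which is impossible. So $\psi\le A\bar z^{-k}$, and similarly $\psi\ge-A\bar z^{-k}$. Interior elliptic estimates then give $|\nabla_\Cone\psi|\le C\bar z^{-k-1}$.

For $s$ large let $\chi(\bar z)$ be a cut-off function, equal to $1$ for $\bar z\le s$ and to $0$ for $\bar z\ge2s$, with $|\chi'|\le2/s$. Let $\vec E^s$ be obtained from $\vec E$ by replacing $\psi$ with $\chi\psi$. Let $\vec K^s$ be obtained from $\vec K$ by replacing the cone with the graph of $(1-\chi)\psi$. Since $\Cone$ is minimal, over $\{s<\bar z<2s\}$ the areas of these three graphs differ from that of $\Cone$ by $O(s^{m+1}s^{-2k-2})=O(1/s)$. The partition $\vec K^s$ is a competitor for $\vec E$, and therefore
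\[
 \D(\vec E^s)\le\D(\vec K)+C/s .
\]

All the partitions $\vec E^s$ are admissible and have the same finite region $E_1$. Apply Lemma~\ref{lm:calib} to them, with the field which Proposition~\ref{pr:scalar} associates with $E_1$, and let $s\to\infty$. We find that $E_1=K_1$, and that $\partial^*E_2\cap\partial^*E_3$ lies in $\Cone$ up to a null set. As in the previous proof, $\vec E=\vec K$.
\end{proof}

\begin{remark}
The defect of the lens partition $\vec L$ is $n|L_1|^{1/n}$, where $L_1$ is the intersection of two unit balls whose centres are at distance $1$. We have $|L_1|\sim4\H^m(\SS^m)\rho^{n+1}/n^2$, and $c_k\sim\sqrt2\,\H^m(\SS^m)$ by Stirling's formula. So Lemma~\ref{lm:asym} gives
\[
 \lim_{k\to\infty}\Big(\frac{\Delta_{\vec K}}{\Delta_{\vec L}}\Big)^n=\frac{\sqrt2}e .
\]
\end{remark}

\begin{remark}
The reduction of Section~\ref{sec:red} does not require $k$ to be large, and it works with any radius $\rho_*\le1$. For $k=3$ the fields \eqref{eq:xi} are calibrations when $9/4\le j\le4$. The conjecture in $\RR^8$ would therefore follow from the planar inequality stated at the end of that section. We do not know whether this inequality holds for $k=3$.
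\end{remark}

\appendix

\section{Some standard results}\label{sec:app}

\begin{theorem}[Brenier, McCann; see \cite{Vi}]\label{th:brenier}
Let $\lambda_1,\lambda_2$ be compactly supported probabilities on $\RR^d$, with $\lambda_1$ absolutely continuous. There is a convex function $\phi\colon\RR^d\to\RR$ whose gradient takes values in the convex hull of the support of $\lambda_2$, and sends $\lambda_1$ to $\lambda_2$. If the two measures have densities $g_1$ and $g_2$, then $g_2(\nabla\phi)\det\nabla^2\phi=g_1$ at $\lambda_1$-almost every point.
\end{theorem}

Second derivatives are meant as in Alexandrov's theorem. The gradient of a semiconvex function is differentiable almost everywhere, relative to its domain. The resulting Hessian is the density of the absolutely continuous part of the distributional Hessian, whose singular part is nonnegative.

\begin{theorem}[slicing]\label{th:slice}
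Let $E\subset\RR^n$ be a bounded set of finite perimeter. Then $E_\omega$ is a planar set for almost every $\omega$. If $g(z,\omega,\nu)$ is a Borel function, positively $1$-homogeneous in $\nu\in\RR^2$ and bounded for $|\nu|=1$, then
\[
 \int_{\partial^*E}g(z,\omega,\nu_Q)\,d\H^{n-1}=c_k\int_\Gamma\int_{\partial^*E_\omega}g(z,\omega,\nu)\,d\mu_1\,d\omega .
\]
\end{theorem}

This is the disintegration of the partial derivatives of a $BV$ function along slices \cite{AFP,BCF}, applied in local coordinates on $Q\times\Gamma$.

\begin{theorem}[approximation]\label{th:approx}
For every planar set $F$ there are uniformly bounded polygons $F_i$, compactly contained in $Q$ and with no side on a line through the origin, such that $\mu(F_i\triangle F)\to0$ and $\E_\zeta^\xi(F_i)\to\E_\zeta^\xi(F)$.
\end{theorem}

Indeed, removing from $F$ a thin neighbourhood of $\partial Q$ changes the energy by an arbitrarily small amount. One then applies polyhedral approximation and Reshetnyak's continuity theorem \cite{AFP,Ma}.

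\begin{theorem}[Gaussian concentration; see \cite{Le}]\label{th:gauss}
Consider a probability $e^{-V}dt$ on an interval, with $V''\ge\kappa>0$. If $g$ is $1$-Lipschitz and has mean zero, then $\int e^{\lambda g}e^{-V}dt\le e^{\lambda^2/(2\kappa)}$ for all $\lambda\in\RR$.
\end{theorem}

\end{document}
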